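\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\lrar}{\longrightarrow}

\title{Pluricanonical maps of free quotients of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $|mK_X|$ is birational for all $m\geq 5$, in every dimension, if
the variety of general type $X$ has a generically finite morphism to a free
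quotient $A/G$ of an abelian variety. When $\chi(\omega_X)>0$, it is enough that
$m\geq 3$. The finite group $G$ is arbitrary, and $X$ need not be irregular. On
every variety isogenous to a higher product of curves, $2K_X$ is base point free
and $3K_X$ is very ample. The same method gives Lefschetz's embedding theorem on
$A/G$ in any characteristic.
\end{abstract}

Mathematics Classification Number: 14C20, 14E05, 14F17, 14J40, 14K05.

\section{Introduction}

Let $X$ be a smooth complex projective variety of general type, of dimension $n$,
and let $\phi_m$ be the rational map given by $|mK_X|$. One would like to know
when a large fundamental group forces $\phi_m$ to be birational for an $m$ which
does not depend on $n$.

When the fundamental group is seen by holomorphic one-forms, the answer is due to
Chen and Hacon [7] and to Jiang, Lahoz and Tirabassi [13].

\begin{thm}
(See [13].) If the Albanese map of $X$ is generically finite onto its image, then
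$\phi_3$ is birational.
\end{thm}

The hypothesis is lost on passing to a quotient by a free action of a finite
group, since the quotient may have no one-forms at all. Such quotients still have
generically large fundamental group, so Koll\'ar's effective results apply (see
[14], Chapter 16), but his bound for birationality grows with $n$. When $K_X$ is
ample, the recent work on Fujita's freeness conjecture ([12], [18]) gives base
point freeness of $mK_X$, again for $m$ growing with $n$.

Here we remove the dependence on $n$ whenever the group also acts freely on the
Albanese variety of the cover. By a {\it hyperelliptic variety} we mean a quotient
$T=A/G$, where $A$ is an abelian variety and $G$ is any finite group acting freely
on the variety $A$. We allow $T$ to be abelian. We show

\begin{thm}\label{main}
Suppose $X$ is a smooth complex projective variety of general type, with a
morphism $a:X\lrar T$ to a hyperelliptic variety which is generically finite onto
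its image.

a) The map $\phi_m$ is birational for every $m\geq 5$.

b) If $\chi(\omega_X)>0$, then $\phi_m$ is birational for every $m\geq 3$.
\end{thm}

Such a morphism exists if $\pi_1(X)$ is generically large and is residually
torsion free virtually abelian (see \ref{group}).

The basic examples are Catanese's varieties {\it isogenous to a higher product}
[4]. These are the quotients of a product of curves of genus at least $2$ by a
free action of a finite group. For surfaces their pluricanonical maps are covered
by Reider's theorem, and threefolds are studied in [1]. We obtain the optimal
bounds for freeness and very ampleness in all dimensions.

\begin{thm}\label{product}
Let $X$ be a complex variety isogenous to a higher product. Then $mK_X$ is
$(m-2)$-jet ample for every $m\geq 2$. In particular $2K_X$ is base point free and
$3K_X$ is very ample.
\end{thm}

Neither number can be lowered: Beauville's surface has $p_g=0$, and $2K$ is not
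very ample on a product of curves of genus $2$.

For other line bundles we show

\begin{thm}\label{adjoint}
Let $T$ be a hyperelliptic variety and let $k\geq 0$.

a) Over any algebraically closed field, a tensor product of $k+2$ ample line
bundles on $T$ is $k$-jet ample. In particular, if $L$ is ample then $L^2$ is base
point free and $L^3$ is very ample, so both of Fujita's conjectures hold on $T$.

b) Let $X$ be a smooth complex projective variety with a finite morphism to $T$.
If $L_1,\dots,L_{k+2}$ are nef and big line bundles on $X$, then
$\bigotimes_i(\omega_X\otimes L_i)$ is $k$-jet ample.
\end{thm}

When $T$ is abelian, a) is the theorem of Lefschetz and of Bauer and Szemberg [3],
and b) goes back to Pareschi and Popa ([20], Theorem 5.8). For hyperelliptic
surfaces, see Farnik [10]. Over $\mathbb C$, part a) for powers of one line bundle
was stated by Chintapalli and Iyer [8], and we claim no priority for that
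statement. As we understand their argument, it uses the decomposition of sections
by characters of $G$, which is complete only for commutative $G$. Our proof is
independent of theirs, and puts no condition on $G$ or on the characteristic.

All three theorems are proved on the cartesian diagram
$$
\begin{array}{ccc}
Y& \stackrel{b}{\lrar} & A\\
\downarrow{\!\rho} & & \downarrow{\!\pi}\\
X& \stackrel{a}{\lrar} & T
\end{array}
\qquad\qquad {\rm (I)}
$$
On $Y$ one can multiply sections twisted by $\alpha$ and by $-\alpha$, for
$\alpha\in\Pic^0(A)$, as Pareschi and Popa do in [19]. The difficulty is that the
trace of the product may vanish at a point $x\in X$, by cancellation among the
$|G|$ points above $x$. We show that, for general $\alpha$, the rank of the
evaluation map on $\rho^{-1}(x)$ is {\it divisible by} $|G|$ (see \ref{div}). For a
line bundle this rank is at most $|G|$. So the evaluation map is surjective as soon
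as it is nonzero, and cancellation can be avoided.

This divisibility is a coherent counterpart of the theorem of Farkas and Snider
[9] on zero divisors, and of the integrality of $L^2$-dimensions [16], for torsion
free virtually abelian groups. Producing sections on a quotient by summing
products of sections on a cover is the method of Poincar\'e series, as used by
Gromov and Koll\'ar (see [14]).

\medskip
\noindent{\bf Notation:}
The ground field is algebraically closed. It is arbitrary in Sections 2 to 4,
except in the proof of \ref{adjoint} b), and it is $\mathbb C$ afterwards. Points
are closed points.

$d=|G|$, $g=\dim A$, and $\pi:A\lrar T$ is the quotient map.

$\hat A=\Pic^0(A)$, $\cP$ is the normalized Poincar\'e bundle on $A\times\hat A$,
and $P_\alpha$ is its restriction to $A\times\{\alpha\}$.

$\m_x$ is the ideal sheaf of a point $x$, and $F(x)=F/\m_xF$ for a coherent sheaf
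$F$.

A line bundle $M$ is {\it $k$-jet ample} if
$H^0(M)\lrar H^0(M/\m_{x_0}\cdots\m_{x_k}M)$ is surjective for all points
$x_0,\dots,x_k$, not necessarily distinct. For $k=0$ this means base point free,
and for $k=1$ it means very ample.

\section{Divisibility of generic ranks}

Let $p$ and $q$ be the projections of $A\times\hat A$ to $A$ and to $\hat A$. We
use two classical facts.

\medskip
(2a) If $G$ acts freely on a smooth projective variety $W$, then $d$ divides
$\chi(W,\cE)$ for every $G$-linearized coherent sheaf $\cE$. Indeed $\cE$ descends
to $W/G$, and pullback by the quotient map multiplies Euler characteristics by $d$
(see [17], \S 7 and \S 12).

(2b) $R^iq_*\cP=0$ for $i\neq g$, and $R^gq_*\cP$ is the structure sheaf $\cO_0$ of
the origin of $\hat A$ (see [17], \S 13). The same holds for
$\cP^{-1}\simeq(-1_A\times 1)^*\cP$.

\begin{lemma}\label{rank}
For every coherent sheaf $\cE$ on $\hat A$,
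$$\chi(A\times\hat A,\ q^*\cE\otimes\cP^{-1})=(-1)^g\operatorname{rank}\cE .$$
\end{lemma}
\pf Both sides are additive in exact sequences, since $q$ is flat. As $\hat A$ is
smooth and projective, we may assume that $\cE$ is locally free. By (2b) and the
projection formula, the only nonzero direct image of $q^*\cE\otimes\cP^{-1}$ under
$q$ is $\cE\otimes\cO_0$, in degree $g$.
\eop

\begin{thm}\label{div}
Let $u:F\lrar F'$ be a morphism of coherent sheaves on $T=A/G$, and let $i\geq 0$.
For $\alpha$ in a nonempty open subset of $\hat A$, the rank of
$$H^i(A,\pi^*F\otimes P_\alpha)\lrar H^i(A,\pi^*F'\otimes P_\alpha)$$
is constant and is divisible by $d$.
\end{thm}
\pf Put $\cS(F)=R^iq_*(p^*\pi^*F\otimes\cP)$, and let $\cE$ be the image of
$\cS(u):\cS(F)\lrar\cS(F')$. The sheaves $p^*\pi^*F\otimes\cP$ and
$p^*\pi^*F'\otimes\cP$ are flat over $\hat A$. Over a nonempty open subset their
direct images are locally free and commute with base change, and the cokernel of
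$\cS(u)$ is locally free. There the rank in question equals
$\operatorname{rank}\cE$. By \ref{rank} and (2a), it is enough to linearize
$q^*\cE\otimes\cP^{-1}$ for a free action of $G$ on $A\times\hat A$.

Each $\sigma\in G$ has the form $\sigma(x)=\bar\sigma(x)+\sigma(0)$, where
$\bar\sigma$ is a group automorphism of $A$. Let $G$ act on $\hat A$ by
$\sigma\alpha=(\bar\sigma^{-1})^*\alpha$. There are then two actions on
$A\times\hat A$:
$$\mbox{linear: }(x,\alpha)\mapsto(\bar\sigma x,\sigma\alpha),\qquad
\mbox{free: }(x,\alpha)\mapsto(\sigma x,\sigma\alpha).$$
The linear action preserves the isomorphism class of $\cP$ and fixes $(0,0)$. For
each $\sigma$ there is a unique isomorphism between $\cP$ and its pullback which
is the identity on the fibre at $(0,0)$. By uniqueness these isomorphisms satisfy
the cocycle condition. So $\cP$ is linearized for the linear action.

Now let $G$ act on $A\times A\times\hat A$ by
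$(x,y,\alpha)\mapsto(\sigma x,\sigma y,\sigma\alpha)$, and consider the two maps
to $A\times\hat A$ given by
$$\delta(x,y,\alpha)=(x-y,\alpha),\qquad p_{23}(x,y,\alpha)=(y,\alpha).$$
The first is equivariant for the linear action, and the second for the free
action. Hence $\delta^*\cP$ is linearized. So is $p_1^*\pi^*F$. Therefore
$$R^ip_{23*}(p_1^*\pi^*F\otimes\delta^*\cP)$$
is linearized for the free action, functorially in $F$.

By the theorem of the cube,
$\delta^*\cP\simeq p_{13}^*\cP\otimes p_{23}^*\cP^{-1}$. The projection formula and
flat base change then identify the last displayed sheaf with
$q^*\cS(F)\otimes\cP^{-1}$, again functorially in $F$. So $u$ induces a morphism of
linearized sheaves
$$q^*\cS(F)\otimes\cP^{-1}\lrar q^*\cS(F')\otimes\cP^{-1}.$$
Its image is linearized, and it equals $q^*\cE\otimes\cP^{-1}$ since $q$ is flat.
\eop

\section{Generation of sheaves on $X$}

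Let $a:X\lrar T$ be a morphism from a projective variety, and form the diagram
(I). The map $\rho$ is an \'etale $G$-cover, possibly disconnected. Let $T^0$ be the
largest open subset of $T$ over which $a$ is finite, and put $U=a^{-1}(T^0)$.

For a coherent sheaf $F$ on $X$ we have $b_*\rho^*F\simeq\pi^*a_*F$. Put
$$\Gamma_\alpha(F)=H^0(Y,\rho^*F\otimes b^*P_\alpha)
=H^0(A,\pi^*a_*F\otimes P_\alpha).$$
Multiplication of sections on $Y$ gives maps
$\Gamma_\alpha(F)\otimes\Gamma_\beta(F')\lrar\Gamma_{\alpha+\beta}(F\otimes F')$.
For a point $x\in X$,
$$\Gamma_\alpha(F(x))=\bigoplus_{y\in\rho^{-1}(x)}F(x)\otimes P_\alpha(b(y)).
\qquad (*)$$
Thus a section in $\Gamma_\alpha(F)$ has at each $y\in\rho^{-1}(x)$ a value in
$F(x)$, which is well defined up to a nonzero scalar.

If $I$ is the ideal of a finite, possibly empty, subscheme of $X$, put
$$\Sigma(F,I)=\{\alpha\in\hat A:\ \Gamma_\alpha(F)\lrar\Gamma_\alpha(F/IF)
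\mbox{ is not surjective}\}.$$

\begin{lemma}\label{trace}
If $0\notin\Sigma(F,I)$, then $H^0(X,F)\lrar H^0(X,F/IF)$ is surjective.
\end{lemma}
\pf We have $\Gamma_0(F)=H^0(X,F\otimes\rho_*\cO_Y)$. Since $\rho$ is \'etale, the
trace $\rho_*\cO_Y\lrar\cO_X$ is surjective, in any characteristic. As $F/IF$ has
finite support, it induces a surjection $\Gamma_0(F/IF)\lrar H^0(X,F/IF)$. The
surjective composite $\Gamma_0(F)\lrar H^0(X,F/IF)$ factors through $H^0(X,F)$.
\eop

Following [19], we say that $F$ is {\it continuously generated at $x$} if, for every
$y\in\rho^{-1}(x)$ and every nonempty open set $W\subset\hat A$, the values at $y$ of
the sections in $\Gamma_\alpha(F)$, $\alpha\in W$, span $F(x)$.

\begin{pro}\label{orbit}
Let $N$ be a line bundle on $X$ which is continuously generated at $x$. Then
$\Sigma(N,\m_x)$ is disjoint from a nonempty open subset of $\hat A$.
\end{pro}
\pf Apply \ref{div} to $a_*N\lrar a_*(N(x))$, with $i=0$. On a nonempty open set
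$W$, the rank of $\Gamma_\alpha(N)\lrar\Gamma_\alpha(N(x))$ is a constant multiple of
$d$. It is not zero, because $N$ is continuously generated at $x$. By $(*)$ the
target has dimension $d$. So the map is surjective for $\alpha\in W$.
\eop

\begin{pro}\label{mult}
Let $F$ be a coherent sheaf and $N$ a line bundle on $X$, both continuously
generated at $x$. Then $\Sigma(F\otimes N,\m_x)$ is empty.
\end{pro}
\pf Fix $\beta\in\hat A$ and $y\in\rho^{-1}(x)$. By \ref{orbit} there is a nonempty
open set $W$ such that, for each $\alpha\in W$, some $t_\alpha\in\Gamma_\alpha(N)$ is
nonzero at $y$ and vanishes at all the other points of $\rho^{-1}(x)$. Consider the
products
$$s\,t_\alpha\in\Gamma_\beta(F\otimes N),\qquad
\alpha\in W,\quad s\in\Gamma_{\beta-\alpha}(F).$$
They vanish at the other points of $\rho^{-1}(x)$. Their values at $y$ span
$(F\otimes N)(x)$, because $\beta-W$ is a nonempty open set. So the image of
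$\Gamma_\beta(F\otimes N)$ in $\Gamma_\beta((F\otimes N)(x))$ contains the summand
indexed by $y$ in $(*)$. This holds for every $y$.
\eop

To check continuous generation, we use the theorem of Pareschi and Popa. Recall
that a coherent sheaf $\cE$ on $A$ is {\it M-regular} if, for every $i>0$, the locus
$\{\alpha:H^i(\cE\otimes P_\alpha)\neq 0\}$ is empty or has codimension greater than
$i$ in $\hat A$.

\begin{thm}\label{PP}
(See [19], Proposition 2.13.) If $\cE$ is M-regular, then the evaluation map
$\bigoplus_{\alpha\in W}H^0(\cE\otimes P_\alpha)\otimes P_\alpha^{-1}\lrar\cE$ is
surjective for every nonempty open set $W\subset\hat A$.
\end{thm}

The map $b^*b_*\rho^*F\lrar\rho^*F$ is surjective on $\rho^{-1}(U)$, since $b$ is
finite over $\pi^{-1}(T^0)$. Hence

\begin{cor}\label{cgg}
If $\pi^*a_*F$ is M-regular, then $F$ is continuously generated at every point of
$U$.
\end{cor}

Call $F$ {\it acyclic} if $H^i(A,\pi^*a_*F\otimes P_\alpha)=0$ for all $i>0$ and all
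$\alpha$. An acyclic sheaf satisfies the hypothesis of \ref{cgg}.

\begin{lemma}\label{ideal}
Let $F$ be acyclic, and let $I$ be the ideal of a finite subscheme of $U$. Then
$\Sigma(F,I)$ is closed. If it is empty or has codimension at least $2$, then $IF$
is continuously generated at every point of $U$.
\end{lemma}
\pf The sequence
$$0\lrar\pi^*a_*(IF)\lrar\pi^*a_*F\lrar\pi^*a_*(F/IF)\lrar 0$$
is exact, because $a$ is finite over $T^0$. Its last term has finite support. So
$H^i(\pi^*a_*(IF)\otimes P_\alpha)$ vanishes for $i\geq 2$, and for $i=1$ it is
nonzero exactly when $\alpha\in\Sigma(F,I)$. The first assertion follows from
semicontinuity, and the second from \ref{cgg}.
\eop

\section{Separation of jets when $a$ is finite}

Assume that $a$ is finite, so that $U=X$.

\begin{pro}\label{jets}
Let $N_1,\dots,N_m$, $m\geq 2$, be line bundles on $X$ which are continuously
generated at every point. Suppose that $\bigotimes_{i\in S}N_i$ is acyclic for every
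subset $S\subset\{1,\dots,m\}$ with at least two elements. Then
$N_1\otimes\cdots\otimes N_m$ is $(m-2)$-jet ample.
\end{pro}
\pf By \ref{trace}, it is enough to prove the following statement, which we do by
induction on $k\geq 0$.

\medskip
$(C_k)$ If $M'=\bigotimes_{i\in S}N_i$ with $|S|\geq k+2$, then
$\Sigma(M',\m_{x_0}\cdots\m_{x_k})$ is empty for all points $x_0,\dots,x_k$.
\medskip

Write $M'=M\otimes N$, where $N$ is one of the factors. Put
$I=\m_{x_1}\cdots\m_{x_k}$, with $I=\cO_X$ when $k=0$.

The sheaf $IM$ is continuously generated at $x_0$. Indeed, if $k=0$, then $M$ is one
of the $N_i$ or is acyclic. If $k\geq 1$, then $M$ is acyclic and $\Sigma(M,I)$ is
empty by $(C_{k-1})$, so \ref{ideal} applies.

By \ref{mult}, the map
$$\Gamma_\beta(IM')\lrar\Gamma_\beta(IM'/\m_{x_0}IM')$$
is surjective for every $\beta$. So is $\Gamma_\beta(M')\lrar\Gamma_\beta(M'/IM')$,
trivially if $k=0$ and by $(C_{k-1})$ otherwise. Together these show that
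$\Gamma_\beta(M')\lrar\Gamma_\beta(M'/\m_{x_0}IM')$ is surjective.
\eop

\noindent{\bf Proof of \ref{adjoint}:}
a) Take $X=T$. If $L$ is ample on $T$, then $\pi^*L\otimes P_\alpha$ is ample on $A$
and has no higher cohomology ([17], \S 16). So every ample line bundle on $T$ is
acyclic, and the assertion follows from \ref{cgg} and \ref{jets}.

b) A morphism $\mathbb P^1\lrar T$ lifts to $A$, and is therefore constant. As $a$ is
finite, $X$ contains no rational curve, and $K_X$ is nef by Mori's theorem. So any
nonempty product of the bundles $\omega_X\otimes L_i$ has the form
$\omega_X\otimes L$, with $L$ nef and big. Since $b$ is finite,
$$H^i(A,\pi^*a_*(\omega_X\otimes L)\otimes P_\alpha)
=H^i(Y,\omega_Y\otimes\rho^*L\otimes b^*P_\alpha).$$
This is zero for $i>0$, by the Kawamata--Viehweg theorem. We conclude again by
\ref{cgg} and \ref{jets}.
\eop

\section{Birationality of the map $\phi_m$}

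Let $X$ be as in \ref{main}, of positive dimension. We first arrange that $Y$ is
connected and that $b$ is its Albanese map.

Let $Y_0$ be a connected component of $Y$, with stabilizer $G_0\subset G$. Then
$X=Y_0/G_0$. By the universal property, $G_0$ acts on the variety $\Alb(Y_0)$, and
$b$ factors through equivariant morphisms $Y_0\lrar\Alb(Y_0)\lrar A$. So $G_0$ acts
freely on $\Alb(Y_0)$, and the Albanese map of $Y_0$ is generically finite onto its
image. We replace $(Y,A,G)$ by $(Y_0,\Alb(Y_0),G_0)$. The open set $U$ is nonempty.

Put $V=\{\alpha\in\hat A:\Gamma_\alpha(\omega_X)\neq 0\}$. This is the locus where
$H^0(Y,\omega_Y\otimes b^*P_\alpha)\neq 0$. Let $S_1,\dots,S_l$ be its irreducible
components. Since $Y$ is of general type and of maximal Albanese dimension, the
following results apply.

\begin{thm}\label{GV}
1) (See [6], Theorem 1.) The sets $S_i-S_i$ are abelian subvarieties which together
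generate $\hat A$.

2) (See [11], Theorem 1.) For general $\alpha$ and all $i>0$,
$H^i(Y,\omega_Y\otimes b^*P_\alpha)=0$. Hence $V=\hat A$ if $\chi(\omega_Y)>0$.
\end{thm}

Since $K_X$ need not be nef, we also use asymptotic multiplier ideals, in the
standard way.

\begin{lemma}\label{nadel}
For each $j\geq 2$ there is a nonzero acyclic subsheaf $\cM_j\subset\omega_X^j$ such
that $\Gamma_\alpha(\cM_j)=\Gamma_\alpha(\omega_X^j)$ for all $\alpha$.
\end{lemma}
\pf The ideal $\cJ=\cJ(\|(j-1)K_Y\|)$ is invariant under $G$. So
$\omega_Y^j\otimes\cJ=\rho^*\cM_j$ for a subsheaf $\cM_j$ of $\omega_X^j$. As $K_Y$ is
big, $H^i(Y,\omega_Y^j\otimes\cJ\otimes Q)=0$ for all $i>0$ and all nef line bundles
$Q$ ([15], Theorem 11.2.12). Taking for $Q$ the pullback of a sufficiently ample
line bundle on $A$ shows that $R^ib_*(\omega_Y^j\otimes\cJ)=0$ for $i>0$. Taking
$Q=b^*P_\alpha$ then shows that $\cM_j$ is acyclic.

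The asymptotic multiplier ideal of a big divisor contains its base ideal, and
depends only on its numerical class ([15], Theorem 11.1.8 and Example 11.3.12). So
the base ideal of $\omega_Y^j\otimes b^*P_\alpha$ is contained in
$\cJ(\|jK_Y\|)\subset\cJ$. This gives the equality of sections.
\eop

\begin{lemma}\label{unit}
There is a dense open set $U_1\subset X$ with the following property. For each
$x\in U_1$ and each $i$, and for all $\alpha$ in a dense open subset of $S_i$, some
section in $\Gamma_\alpha(\omega_X)$ is nonzero at every point of $\rho^{-1}(x)$.
\end{lemma}
\pf Give $S_i$ its reduced structure. Over a dense open subset of $S_i$ the spaces
$\Gamma_\alpha(\omega_X)$ form a nonzero vector bundle. Choose a local section
$\alpha\mapsto s_\alpha$ of this bundle, and a point $\alpha_i$ with
$s_{\alpha_i}\neq 0$. Let $D_i\subset X$ be the image of the zero divisor of
$s_{\alpha_i}$. If $x\notin D_i$, the set of $\alpha$ for which $s_\alpha$ has no zero
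on $\rho^{-1}(x)$ is open and contains $\alpha_i$. Take $U_1=X\setminus\bigcup D_i$.
\eop

Fix $m$. Let $U'$ be the dense open subset of $U\cap U_1$ on which
$\cM_j=\omega_X^j$ for $2\leq j\leq m$. For these $j$, both $\cM_j$ and $\omega_X^j$
are continuously generated on $U'$, by \ref{cgg}. For $x\in U'$ put
$$\Sigma_j(x)=\Sigma(\cM_j,\m_x)=\Sigma(\omega_X^j,\m_x),$$
the two sets being equal by \ref{nadel}. By \ref{orbit} and \ref{ideal}, this is a
proper closed subset of $\hat A$. For trivial $G$, the divisorial part of such loci
was studied in [2] and [13].

\begin{pro}\label{codim}
If $x\in U'$ and $3\leq j\leq m$, then $\Sigma_j(x)$ contains no divisor of $\hat A$.
\end{pro}
\pf Suppose that $s\in\Gamma_\alpha(\omega_X)$ has no zero on $\rho^{-1}(x)$.
Multiplication by $s$ induces an isomorphism
$\Gamma_{\beta-\alpha}(\omega_X^{j-1}(x))\simeq\Gamma_\beta(\omega_X^j(x))$, compatible
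with the evaluation maps. Hence
$$\Sigma_j(x)-\alpha\subset\Sigma_{j-1}(x).$$
By \ref{unit} this holds for $\alpha$ in a dense subset of each $S_i$. Since
$\Sigma_{j-1}(x)$ is closed, it holds for all $\alpha\in S_i$.

Suppose now that $E\subset\Sigma_j(x)$ is an irreducible divisor. The set
$E-S_i=\{e-\alpha:e\in E,\ \alpha\in S_i\}$ is closed and irreducible, and lies in
$\Sigma_{j-1}(x)\neq\hat A$. So it equals the divisor $E-\alpha$ for every
$\alpha\in S_i$. Thus $E$ is invariant under translation by $S_i-S_i$, for every $i$.
By \ref{GV} 1), it is invariant under all translations of $\hat A$, which is
impossible.
\eop

\noindent{\bf Proof of \ref{main}:}
Suppose that $m=j+e$, where $j\geq 2$ and $e\geq 1$, and that

\medskip
i) $\Sigma_j(x)$ contains no divisor, for every $x\in U'$;

ii) $\omega_X^e$ is continuously generated on $U'$.
\medskip

Let $x,x'\in U'$, possibly equal. By i) and \ref{ideal}, the sheaf $\m_x\cM_j$ is
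continuously generated at $x'$. So is $\cM_j$. By ii), \ref{mult} and \ref{trace},
the sheaves $\m_x\cM_j\otimes\omega_X^e$ and $\cM_j\otimes\omega_X^e$ are generated at
$x'$ by their global sections. They are subsheaves of $\m_x\omega_X^m$ and
$\omega_X^m$ respectively, with equality on $U'$. So $|mK_X|$ has no base point on
$U'$, and it separates points and tangent vectors there. Hence $\phi_m$ is
birational.

a) If $m\geq 5$, take $j=m-2$ and $e=2$. Then i) is \ref{codim}, and ii) was noted
above.

b) We have $\chi(\omega_Y)=d\,\chi(\omega_X)>0$, so $V=\hat A$ by \ref{GV} 2). By
\ref{unit}, $\omega_X$ is continuously generated on $U'$. If $m\geq 3$, then
\ref{mult} applied to $\omega_X^{m-2}$ and $\omega_X$ shows that $\Sigma_{m-1}(x)$ is
empty for $x\in U'$. Take $j=m-1$ and $e=1$.
\eop

We now give a condition on $\pi_1(X)$ which implies the hypothesis of \ref{main}.
Recall from [14] that $\pi_1(X)$ is {\it generically large} if, for every subvariety
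$Z$ of positive dimension through a very general point, the fundamental group of
the normalization of $Z$ has infinite image in $\pi_1(X)$.

\begin{cor}\label{group}
Let $X$ be a smooth complex projective variety of general type with generically
large fundamental group. Suppose that every nontrivial element of $\pi_1(X)$ has
nontrivial image in some torsion free, virtually abelian quotient. Then the
conclusions of \ref{main} hold for $X$.
\end{cor}
\pf Let $\psi:\pi_1(X)\lrar H$ be such a quotient. Choose a normal abelian subgroup
$\Lambda\subset H$ of finite index. Let $Y\lrar X$ be the Galois cover with group
$G=H/\Lambda$, and let $A=\Alb(Y)$. Let $H'$ be the group of all lifts of elements
of $G$ to the universal cover of $A$. It is the quotient of $\pi_1(X)$ by the kernel
of $\pi_1(Y)\lrar H_1(Y,\mathbb Z)/\mbox{torsion}=\pi_1(A)$. As $\Lambda$ is torsion
free and abelian, $\psi$ factors through $H'$, and the kernel of $H'\lrar H$ lies in
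$\pi_1(A)$. So $H'$ is torsion free. An element of $G$ with a fixed point on $A$ has
a lift of finite order, hence $G$ acts freely on $A$. Thus $\psi$ factors through the
homomorphism $\pi_1(X)\lrar\pi_1(A/G)=H'$ induced by a morphism to a hyperelliptic
variety.

Among all morphisms $a:X\lrar T$ to hyperelliptic varieties, choose one whose image
has the largest dimension. Suppose $\dim a(X)<\dim X$, and let $Z$ be the component
of the fibre through a very general point. The map $X\lrar a(X)$ is smooth along
$Z$. The image of $\pi_1(Z)$ in $\pi_1(X)$ is nontrivial, so it survives in some
quotient $H$. The corresponding morphism $a':X\lrar T'$ is not constant on $Z$. At a
general point of $Z$, the differential of $(a,a'):X\lrar T\times T'$ then has rank
greater than $\dim a(X)$. Since $T\times T'$ is hyperelliptic, this contradicts the
choice of $a$.
\eop

\section{Quotients of products of curves}

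Let $Y=C_1\times\cdots\times C_n$, where the $C_i$ are smooth projective curves of
genus at least $2$. Let $G$ be a finite group acting freely on $Y$, and put $X=Y/G$.

Nonconstant maps from a fixed curve to $C_j$ do not move in families. So a
nonconstant morphism $Y\lrar C_j$ factors through one of the projections. Hence
every automorphism of $Y$ is given by a permutation of the factors together with
isomorphisms between them (see also [4]). In particular $G$ acts on
$$A=\Pic^1(C_1)\times\cdots\times\Pic^1(C_n),$$
and the natural embedding $b:Y\lrar A$ is equivariant. We choose an origin on $A$.

\begin{lemma}\label{free}
The action of $G$ on $A$ is free.
\end{lemma}
\pf It is enough to consider an element $\sigma$ of prime order $\ell$. It permutes
the factors in orbits of length $1$ or $\ell$. On the product of the factors in an
orbit of length $\ell$ it has fixed points, namely the points
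$(c,\sigma c,\dots,\sigma^{\ell-1}c)$. Since $\sigma$ has no fixed point on $Y$, there
is a factor $C_i$ which it preserves and on which it has no fixed point.

Suppose $\sigma$ fixes a point of $A$. Then it fixes the class of a line bundle of
degree $1$ on $C_i$. As $\langle\sigma\rangle$ is cyclic, this line bundle can be
linearized, and so it descends to $C_i/\langle\sigma\rangle$. Its degree is then
divisible by $\ell$, a contradiction.
\eop

\noindent{\bf Proof of \ref{product}:}
By \ref{free}, $T=A/G$ is hyperelliptic. The map $b$ induces a finite morphism
$a:X\lrar T$. The natural map $Y\lrar X\times_TA$ is a morphism of $G$-covers of $X$,
hence an isomorphism. So we are in the situation of diagram (I).

Write $b^*P_\alpha=\alpha_1\boxtimes\cdots\boxtimes\alpha_n$, with
$\alpha_j\in\Pic^0(C_j)$. By the K\"unneth formula,
$H^i(Y,\omega_Y\otimes b^*P_\alpha)$ vanishes unless at least $i$ of the $\alpha_j$ are
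trivial. That locus has codimension at least $2i$ in $\hat A$. So
$\pi^*a_*\omega_X=b_*\omega_Y$ is M-regular, and $\omega_X$ is continuously generated
everywhere, by \ref{cgg}. For $j\geq 2$, the bundle $\omega_X^j$ is acyclic by
Kodaira vanishing on $Y$. Now apply \ref{jets} with $N_1=\cdots=N_m=\omega_X$.
\eop

\section{Some remarks}

a) Let $L$ be ample on a hyperelliptic variety. By \ref{adjoint} a), $L^{k+2}$
generates $k$-jets at every point, for all $k$. So the Seshadri constant of $L$ is at
least $1$ at every point. A line bundle of degree $1$ on an elliptic curve shows that
neither this bound nor the exponent $k+2$ can be improved.

\medskip
b) On an abelian variety, Ohbuchi's theorem says that $L^2$ is very ample when the
ample system $|L|$ has no base divisor. This does not extend to hyperelliptic
varieties.

Let $E$ and $E'$ be elliptic curves, let $t\in E$ have order $2$, and let $G$ be
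generated by $(x,y)\mapsto(x+t,-y)$ on $E\times E'$. The line bundle
$\cO_E([0]+[t])\boxtimes\cO_{E'}(4[0])$, with its natural linearization, descends to
an ample line bundle $L$ on $T$. The first factor has an invariant section $e_+$ and
an anti-invariant section $e_-$, with no common zero. Then $H^0(T,L)$ is spanned by
$e_+,\ e_+\wp,\ e_+\wp^2$ and $e_-\wp'$, where $\wp$ is the Weierstrass function of
$E'$. So the base locus of $|L|$ is finite. But $L$ has degree $1$ on the elliptic
curve $(E\times\{0\})/G$, and $L^2$ is not very ample.

\medskip
c) Curves of genus $2$ show that \ref{main} b) is sharp. We do not know whether $5$
can be replaced by $3$ in \ref{main} a). Our proof of \ref{div} needs the action on
$A$ itself to be free, so we obtain no bound for an arbitrary variety with
generically large fundamental group. Nor does the method give projective
normality or syzygies on hyperelliptic varieties; for these, see [5].

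\end{document}
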